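\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[a4paper]{geometry}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jap}[1]{\langle#1\rangle}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\bc}{{\mathbf c}}
\newcommand{\bh}{{\mathbf h}}
\newcommand{\bk}{{\mathbf k}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bK}{{\mathbf K}}
\newcommand{\bGamma}{{\mathbf\Gamma}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}

\begin{document}

\title[Eigenvalue asymptotics of Hankel operators]{An elementary proof of the
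eigenvalue asymptotics for Hankel operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pushnitski and Yafaev proved that Hankel matrices with entries
$h(j)\sim(b_1+(-1)^jb_{-1})j^{-1}(\log j)^{-\alpha}$, and their integral
analogues, have eigenvalues $\lambda_n^\pm\sim c^\pm n^{-\alpha}$.
We give a short direct proof. It consists of one computation of traces by
dominated convergence and one finite rank approximation by Taylor's formula.
It covers the discrete, continuous and matrix valued cases together, and it
needs less regularity: a bound on a single derivative (or difference) of
order $M>\alpha-1/2$ suffices.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
A real sequence $h$ and a real function $\bh$ on $\bbR_+=(0,\infty)$ give rise
to the Hankel operators
$$
(\Gamma(h)u)(j)=\sum_{k=0}^\infty h(j+k)u(k),\qquad
(\bGamma(\bh)\bu)(t)=\int_0^\infty\bh(t+s)\bu(s)\,ds
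$$
in $\ell^2(\bbZ_+)$ (the discrete case) and in $L^2(\bbR_+)$ (the continuous
case). Our subject is the theorem of A.~Pushnitski and D.~Yafaev
\cite[Theorems 3.1 and 4.1]{PY} on the power asymptotics of their eigenvalues.

The proof in \cite{PY} compares the given operator with a model Hankel operator,
built from a Laplace transform or a moment sequence. The model is unitarily
equivalent to a pseudodifferential operator. Its spectrum is found from the
Birman--Solomyak Weyl formula, extended by means of Cwikel type estimates.
The difference of the two Hankel operators is controlled by the singular value
estimates of \cite{PY0}, which rest on real interpolation and on Peller's Besov
space criterion \cite{Peller}. The later accounts and extensions known to us,
such as \cite{PY2,Ya,Ta}, keep this scheme or build on its results.

None of these tools is used here. We work with the given operator itself, in
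the variable $x=\log t$. To count the eigenvalues above the level $N^{-\alpha}$,
we fix a small $\delta>0$ and distinguish three regions.
\begin{enumerate}[(i)]
\item For $\delta N<\abs x<N/\delta$ the operator is locally close to a
convolution. The traces of its powers are found by dominated convergence, and
they give the Weyl formula.
\item The region $\abs x\geq N/\delta$ contributes an operator of small norm.
\item The region $\abs x\leq\delta N$ contributes, by Taylor's formula, an
operator of small rank plus an operator of small Hilbert--Schmidt norm.
\end{enumerate}
The only spectral theory required is the min-max principle and the basic
properties of Hilbert--Schmidt operators.

\subsection{Discrete case}
For a compact self-adjoint operator $A$, let
$\lambda_1^\pm(A)\geq\lambda_2^\pm(A)\geq\dots$ be the positive eigenvalues of
$\pm A$, repeated according to multiplicity and followed by zeros if there are
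finitely many. Write $x_\pm=\max\{0,\pm x\}$ and, with $B$ the Beta function,
$$
v(\alpha)=2^{-\alpha}\pi^{1-2\alpha}B(\tfrac1{2\alpha},\tfrac12)^\alpha .
$$
The basic example of the result is as follows; the general form is
Theorem~\ref{thm.disc}.

\begin{theorem}[\cite{PY}]\label{thm.ex}
Let $\alpha>0$ and $b_{\pm1}\in\bbR$. If $h$ is real and
$h(j)=(b_1+(-1)^jb_{-1})j^{-1}(\log j)^{-\alpha}$ for $j\geq2$, then, as
$n\to\infty$,
\begin{equation}\label{a1}
\lambda_n^\pm(\Gamma(h))=
v(\alpha)\bigl((b_1)_\pm^{1/\alpha}+(b_{-1})_\pm^{1/\alpha}\bigr)^\alpha
n^{-\alpha}+o(n^{-\alpha}).
\end{equation}
\end{theorem}

\subsection{Discussion}
(1) In \cite{PY}, error terms are allowed in $h$ provided that they are small
together with their differences of all orders up to
\begin{equation}\label{a2}
M(\alpha)=0\quad(\alpha<1/2),\qquad M(\alpha)=[\alpha]+1\quad(\alpha\geq1/2).
\end{equation}
We need only the leading asymptotics of $h$ and an $O$-bound on the differences
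of one order $M>\alpha-1/2$. Both $M=M(\alpha)$ and $M=[\alpha+1/2]$ are
admissible, and the value $\alpha=1/2$ plays no special role in the proof.

(2) The additive structure of the coefficient in \eqref{a1} has a simple
source. Separating even and odd indices turns $\Gamma(h)$ into a $2\times2$
block Hankel matrix without oscillation. The numbers $b_1$ and $b_{-1}$ are the
two eigenvalues of its asymptotic coefficient.

(3) The individual techniques are classical. Step (i) is the method of moments
of Kac, Murdock and Szeg\H o \cite{KMS}. Szeg\H o type theorems for non-compact
Hankel operators in logarithmic variables can be found in \cite{FP,PP}.
Step (iii) is piecewise polynomial approximation of kernels in the manner of
Birman and Solomyak \cite{BS}. A dyadic decomposition, cut off at a place
depending on the spectral level, is also used in \cite{PY0}, there to check
Peller's condition. Neglecting terms of small rank and small norm is standard
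for locally Toeplitz matrices \cite{Tilli}. The contribution of this paper is
the observation that these devices are enough for the whole theorem.

\subsection{Continuous case}
Here the basic example is a smooth real function $\bh$ equal to
$\bb_0t^{-1}\abs{\log t}^{-\alpha}$ for small $t$ and to
$\bb_\infty t^{-1}(\log t)^{-\alpha}$ for large $t$. Then
\begin{equation}\label{a3}
\lambda_n^\pm(\bGamma(\bh))=
v(\alpha)\bigl((\bb_0)_\pm^{1/\alpha}+(\bb_\infty)_\pm^{1/\alpha}\bigr)^\alpha
n^{-\alpha}+o(n^{-\alpha}),\quad n\to\infty ;
\end{equation}
the general form is Theorem~\ref{thm.cont}. The two terms come from the
half-lines $x<0$ and $x>0$.

\subsection{The structure of the paper}
Section~\ref{sec.b} lists the standard facts that we use.
In Section~\ref{sec.c} we carry out steps (i)--(iii) for a class of integral
operators with matrix valued kernels. In Sections~\ref{sec.d} and \ref{sec.e}
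we check that the continuous and the discrete Hankel operators belong to this
class.

\section{Preliminaries}\label{sec.b}

From now on $\alpha>0$ and an integer $M\geq0$ are fixed, with
$$
M>\alpha-1/2 .
$$
We write $\jap x=(1+x^2)^{1/2}$, and $[t]$ is the integer part of $t$.
For matrices, $\tr$ is the trace and $\abs{\,\cdot\,}$ is the Hilbert--Schmidt
norm; for operators we use $\Tr$ and $\norm{\,\cdot\,}_2$. Constants $C$ depend
only on $\alpha$, $M$ and the kernel under consideration.

\subsection{Counting functions}
For a compact operator $A$ and $\eps>0$, let $n(\eps;A)$ be the number of
singular values of $A$ greater than $\eps$. If $A=A^*$, let $n_\pm(\eps;A)$ be
the number of eigenvalues of $\pm A$ greater than $\eps$. The number $n(\eps;A)$
is unchanged by taking the adjoint, does not grow when $A$ is multiplied by an
orthogonal projection, and is zero if $\norm A\leq\eps$. The min-max principle
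gives (see \cite[Chapters 9 and 11]{BSbook})
\begin{align}
n_\pm(\eps+\eta;A+B)&\leq n_\pm(\eps;A)+n(\eta;B)
\qquad(A=A^*,\ B=B^*),\label{b1}\\
n(\eps+\eta;A+B)&\leq n(\eps;A)+n(\eta;B),\label{b2}\\
n(\eta;A+B)&\leq\rank A+\eta^{-2}\norm B_2^2.\label{b3}
\end{align}
We also use Young's inequality: an integral operator on $\bbR$ whose kernel is
bounded in modulus by $\varphi(x-y)$ has norm at most $\norm\varphi_{L^1}$.

\subsection{Two explicit functions}
The first function is the kernel $(t+s)^{-1}$ in logarithmic variables:
$$
\kappa(u)=\frac1{2\cosh(u/2)},\qquad
\widehat\kappa(\xi)=\int_\bbR e^{-i\xi u}\kappa(u)\,du=\frac\pi{\cosh(\pi\xi)}.
$$
Since $\int_\bbR(\cosh z)^{-p}dz=B(p/2,1/2)$ for $p>0$, we have
\begin{equation}\label{b4}
\frac1{2\pi}\int_\bbR\widehat\kappa(\xi)^{1/\alpha}d\xi=v(\alpha)^{1/\alpha}.
\end{equation}

The second one is the weight $w(t)=t^{-1}\jap{\log t}^{-\alpha}$, $t>0$.
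The inequality $\jap a\leq2\jap b\jap{a-b}$ shows that
$w(t')\leq2^\alpha(t/t')\jap{\log(t'/t)}^\alpha w(t)$. Hence
\begin{equation}\label{b5}
w(t')\leq Cw(t)\quad\text{ for }t'\geq t/2.
\end{equation}
Taking $t=e^x$ and $t'=e^x+e^y$, so that $0\leq\log(t'/t)\leq1+\abs{x-y}$,
we also get
\begin{equation}\label{b6}
e^{(x+y)/2}w(e^x+e^y)\leq C\jap x^{-\alpha}\jap{x-y}^\alpha\kappa(x-y)
\leq C\jap x^{-\alpha}e^{-\abs{x-y}/4}.
\end{equation}
Squaring and integrating \eqref{b6}, we find for the dyadic intervals
$I_\ell=[2^\ell,2^{\ell+1})$ that
\begin{equation}\label{b7}
\int_{I_\ell}\int_0^\infty w(t+s)^2\,ds\,dt\leq C\jap\ell^{-2\alpha},
\quad\ell\in\bbZ.
\end{equation}

\section{Almost homogeneous kernels}\label{sec.c}

\subsection{Statement of the main result}
Let $\bk(t,s)=\bk(s,t)^*$ be a measurable function on $\bbR_+\times\bbR_+$ with
values in $d\times d$ matrices. We impose three conditions.
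\begin{enumerate}[(A)]
\item $\abs{\bk(t,s)}\leq Cw(t+s)$.
\item There are Hermitian matrices $\bb_0$, $\bb_\infty$ such that, for all
$t,s>0$, the matrix $\tau\abs{\log\tau}^\alpha\bk(\tau t,\tau s)$ tends to
$\bb_0/(t+s)$ as $\tau\to0$ and to $\bb_\infty/(t+s)$ as $\tau\to\infty$.
\item For all $\ell\in\bbZ$ and $r\in\bbN$ there is a sum of at most $Cr$
products $f_i(t)g_i(s)$, with $f_i$ bounded and scalar, $g_i$ matrix valued
and both measurable, such that
$$
\Bigl\lvert\bk(t,s)-\sum_if_i(t)g_i(s)\Bigr\rvert\leq Cr^{-M}w(t+s),
\quad t\in I_\ell,\ s>0.
$$
\end{enumerate}
For $M=0$, condition (C) follows from (A): take the empty sum.

\begin{theorem}\label{thm.main}
Under conditions {\rm(A)--(C)}, the operator $\bK$ with the kernel $\bk$ is
compact and self-adjoint in $L^2(\bbR_+;\bbC^d)$, and
$\lambda_n^\pm(\bK)=\bc^\pm n^{-\alpha}+o(n^{-\alpha})$ as $n\to\infty$, where
\begin{equation}\label{c1}
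\bc^\pm=v(\alpha)\Bigl(\tr\bigl((\bb_0)_\pm^{1/\alpha}\bigr)
+\tr\bigl((\bb_\infty)_\pm^{1/\alpha}\bigr)\Bigr)^\alpha .
\end{equation}
\end{theorem}

We pass to the real line, study a truncation of the operator
(Lemma~\ref{lma.weyl}), and then estimate the discarded part
(Lemma~\ref{lma.est}).

\subsection{Reduction to the real line}
The unitary map $\bu(t)\mapsto e^{x/2}\bu(e^x)$ turns $\bK$ into the operator
$A$ in $L^2(\bbR;\bbC^d)$ with the kernel $A(x,y)=e^{(x+y)/2}\bk(e^x,e^y)$.
By (A) and \eqref{b6},
\begin{equation}\label{c2}
\abs{A(x,y)}\leq C\jap x^{-\alpha}e^{-\abs{x-y}/4}.
\end{equation}
Denote by $\mathbf 1_E$ the operator of multiplication by the indicator
function of $E$. Then $\mathbf 1_{\{\abs x<R\}}A$ is Hilbert--Schmidt, and by
Young's inequality
\begin{equation}\label{c3}
\norm{\mathbf 1_{\{\abs x\geq R\}}A}\leq CR^{-\alpha}.
\end{equation}
So $A$ is compact and self-adjoint.

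Put $a(x)=\abs x^{-\alpha}\bb_0$ for $x<0$ and $a(x)=x^{-\alpha}\bb_\infty$ for
$x>0$. Condition (B) with $\tau=e^{Nx}$ says that, for $x\neq0$ and
$u,u'\in\bbR$,
\begin{equation}\label{c4}
N^\alpha A(Nx+u,Nx+u')\to a(x)\kappa(u-u'),\quad N\to\infty .
\end{equation}
Here and below $N$ is a real parameter. Accordingly, we introduce the symbol
$\sigma(x,\xi)=a(x)\widehat\kappa(\xi)$ and the phase space volume
$$
W_\pm(\lambda;\Omega)=\frac1{2\pi}\int_\Omega\int_\bbR
n_\pm(\lambda;\sigma(x,\xi))\,d\xi\,dx,\quad\lambda>0,\ \Omega\subset\bbR.
$$
An eigenvalue $\nu$ of $\bb_0$ or of $\bb_\infty$ is counted in this integral
when $x$ lies on the corresponding half-line and
$\abs x<(\nu_\pm\widehat\kappa(\xi)/\lambda)^{1/\alpha}$. Integrating first in
$x$ and using \eqref{b4}, we obtain
\begin{equation}\label{c5}
W_\pm(\lambda;\bbR)=(\bc^\pm/\lambda)^{1/\alpha}.
\end{equation}

\subsection{Weyl asymptotics of the truncated operator}
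For $0<\delta<1/4$ set
$$
\Omega_\delta=\{x:\delta<\abs x<1/\delta\},\qquad
P=\mathbf 1_{N\Omega_\delta},\qquad T_N=N^\alpha PAP .
$$

\begin{lemma}\label{lma.weyl}
For fixed $\delta$ and $\lambda>0$, we have
$N^{-1}n_\pm(\lambda;T_N)\to W_\pm(\lambda;\Omega_\delta)$ as $N\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{c2}, the kernel $T_N(x,y)$ is bounded by
$C\delta^{-\alpha}e^{-\abs{x-y}/4}$, and it has bounded support. Thus $T_N$ is
Hilbert--Schmidt and $\norm{T_N}\leq C\delta^{-\alpha}$. For $m\geq2$,
$$
\Tr T_N^m=\int_{\bbR^m}\tr\bigl(T_N(x_1,x_2)T_N(x_2,x_3)\cdots
T_N(x_m,x_1)\bigr)\,dx_1\cdots dx_m .
$$
Substitute $x_i=Nx+u_i$, where $u_1=0$; the Jacobian is $N$. As a function of
$(x,u_2,\dots,u_m)$, the integrand vanishes for $x\notin\Omega_\delta$ and is
bounded by
$$
(C\delta^{-\alpha})^m\prod_{i=1}^{m-1}e^{-\abs{u_i-u_{i+1}}/4},
$$
which is integrable over $\Omega_\delta\times\bbR^{m-1}$. If
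$x\in\Omega_\delta$ and the $u_i$ are fixed, then all $x_i$ lie in
$N\Omega_\delta$ for large $N$. So, by \eqref{c4}, the integrand tends to
$\tr(a(x)^m)\,\kappa(u_1-u_2)\cdots\kappa(u_m-u_1)$. The integral of this
product of $\kappa$'s is the $m$-fold convolution of $\kappa$ at zero, which
equals $(2\pi)^{-1}\int\widehat\kappa^m d\xi$. Dominated convergence gives
\begin{equation}\label{c6}
\lim_{N\to\infty}N^{-1}\Tr T_N^m
=\frac1{2\pi}\int_{\Omega_\delta}\int_\bbR\tr\bigl(\sigma(x,\xi)^m\bigr)\,d\xi\,dx,
\quad m\geq2 .
\end{equation}

Define finite positive measures $\mu_N$ and $\mu$ on $\bbR$ by
$$
\int f\,d\mu_N=N^{-1}\Tr\bigl(T_N^2f(T_N)\bigr),\qquad
\int f\,d\mu=\frac1{2\pi}\int_{\Omega_\delta}\int_\bbR
\tr\bigl(\sigma^2f(\sigma)\bigr)\,d\xi\,dx .
$$
They are supported in a common bounded interval, and \eqref{c6} says that all
moments of $\mu_N$ converge to those of $\mu$. By the Weierstrass theorem,
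$\mu_N\to\mu$ weakly. For each $\xi$, the number $\pm\lambda$ is an eigenvalue
of $\sigma(x,\xi)$ for finitely many $x$ only, so $\mu(\{\pm\lambda\})=0$.
Hence $\int f\,d\mu_N\to\int f\,d\mu$ for the bounded function $f(z)$ equal to
$z^{-2}$ if $\pm z>\lambda$ and to zero otherwise. This is the assertion.
\end{proof}

\subsection{Spectral estimates}
The next lemma is the only place where (C) is needed.

\begin{lemma}\label{lma.est}
For every $\eta>0$,
$$
\lim_{\delta\to0}\limsup_{N\to\infty}N^{-1}n(\eta;N^\alpha A-T_N)=0 .
$$
\end{lemma}

\begin{proof}
We have $A-PAP=(I-P)A+((I-P)AP)^*$ and $I-P=P'+P''$, where
$P'=\mathbf 1_{\{\abs x\leq\delta N\}}$ and
$P''=\mathbf 1_{\{\abs x\geq N/\delta\}}$. So \eqref{b2} yields
$$
n(4\eta;N^\alpha A-T_N)\leq2n(\eta;N^\alpha P'A)+2n(\eta;N^\alpha P''A).
$$
By \eqref{c3}, $\norm{N^\alpha P''A}\leq C\delta^\alpha$, and the last term is
zero for small $\delta$.

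To estimate the other term, we return to the variable $t$. Let $\delta N\geq2$.
The set $\{\abs{\log t}\leq\delta N\}$ is covered by the intervals $I_\ell$
with $\abs\ell\leq2\delta N$, and $\jap\ell\leq N$ for these $\ell$. Put
$$
\beta=\frac{\alpha}{M+1/2}<1,\qquad\rho_\ell=(N/\jap\ell)^\beta\geq1,
$$
and apply (C) on $I_\ell$ with an integer $r\in[\rho_\ell,2\rho_\ell]$. In view
of \eqref{b7}, this gives $N^\alpha\mathbf 1_{I_\ell}\bK=F_\ell+R_\ell$, where
$$
\rank F_\ell\leq C\rho_\ell,\qquad
\norm{R_\ell}_2^2\leq C(N/\jap\ell)^{2\alpha}\rho_\ell^{-2M}=C\rho_\ell .
$$
The kernel of $R_\ell$ is supported in $I_\ell\times\bbR_+$. These sets are
disjoint, so $\norm{\sum R_\ell}_2^2=\sum\norm{R_\ell}_2^2$. Now \eqref{b3}
shows that
$$
n(\eta;N^\alpha P'A)\leq C(1+\eta^{-2})\sum_{\abs\ell\leq2\delta N}\rho_\ell
\leq C(1+\eta^{-2})\,\delta^{1-\beta}N .
$$
Since $\beta<1$ and $\eta$ is arbitrary, the lemma follows.
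\end{proof}

\subsection{Proof of Theorem~\ref{thm.main}}
Let $0<\eta<1$ and $e_N=n(\eta;N^\alpha A-T_N)$. By \eqref{b1},
$$
n_\pm(1+\eta;T_N)-e_N\leq n_\pm(N^{-\alpha};A)\leq n_\pm(1-\eta;T_N)+e_N .
$$
Divide by $N$, let $N\to\infty$ and then $\delta\to0$. By
Lemmas~\ref{lma.weyl} and \ref{lma.est} and monotone convergence, all limit
points of $N^{-1}n_\pm(N^{-\alpha};A)$ lie between $W_\pm(1+\eta;\bbR)$ and
$W_\pm(1-\eta;\bbR)$. Letting $\eta\to0$ and using \eqref{c5}, we get
$$
\lim_{\eps\to0}\eps^{1/\alpha}n_\pm(\eps;\bK)=(\bc^\pm)^{1/\alpha},
$$
which is equivalent to $n^\alpha\lambda_n^\pm(\bK)\to\bc^\pm$.\qed

\section{Continuous case}\label{sec.d}

\subsection{Statement of the main result}

\begin{theorem}\label{thm.cont}
Let $\alpha>0$, and let $M>\alpha-1/2$ be an integer. Let $\bh$ be a real
locally bounded measurable function on $\bbR_+$ with finite limits
\begin{equation}\label{d1}
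\bb_0=\lim_{t\to0}t\abs{\log t}^\alpha\bh(t),\qquad
\bb_\infty=\lim_{t\to\infty}t(\log t)^\alpha\bh(t).
\end{equation}
If $M\geq1$, suppose in addition that $\bh\in C^M(\bbR_+)$ and
\begin{equation}\label{d2}
\bh^{(M)}(t)=O(t^{-1-M}\abs{\log t}^{-\alpha})
\quad\text{ as $t\to0$ and as $t\to\infty$.}
\end{equation}
Then $\bGamma(\bh)$ is compact and its eigenvalues obey \eqref{a3}.
\end{theorem}

This contains \cite[Theorem 3.1]{PY}. There $M=M(\alpha)$ is given by
\eqref{a2}, and the difference between $\bh$ and its leading term at each end
is assumed to have $m$th derivative $o(t^{-1-m}\abs{\log t}^{-\alpha})$ for all
$m\leq M$. The case $m=0$ is \eqref{d1}. The case $m=M$ implies \eqref{d2},
because $t^{-1}\abs{\log t}^{-\alpha}$ satisfies \eqref{d2} itself.

\subsection{Proof of Theorem~\ref{thm.cont}}
We apply Theorem~\ref{thm.main} to $\bk(t,s)=\bh(t+s)$. Conditions (A) and (B)
are immediate from \eqref{d1} and local boundedness. To check (C) for $M\geq1$,
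note that $\abs{\bh^{(M)}(t)}\leq Ct^{-M}w(t)$ for all $t>0$. Cut $I_\ell$ into
$r$ equal intervals. If $t$ belongs to the one with left endpoint $a$, then
$t-a\leq a/r$ and $a+s\geq(t+s)/2$. By Taylor's formula and \eqref{b5},
$$
\Bigl\lvert\bh(t+s)-\sum_{m<M}\frac{(t-a)^m}{m!}\bh^{(m)}(a+s)\Bigr\rvert
\leq(a/r)^M\sup_{t'\geq a+s}\abs{\bh^{(M)}(t')}\leq Cr^{-M}w(t+s).
$$
Multiplying each Taylor sum by the indicator function of its interval, we
obtain (C) with $Mr$ products.\qed

\subsection{Matrix valued kernels}
The proof applies word for word when $\bh$ takes values in Hermitian
$d\times d$ matrices. The asymptotic coefficient is then \eqref{c1}, as in
\cite[Section 3.5]{PY}.

\section{Discrete case}\label{sec.e}

\subsection{Statement of the main result}
For a sequence $g$, put $(Sg)(j)=g(j+1)$ and $g^{(m)}=(S-I)^mg$.

\begin{theorem}\label{thm.disc}
Let $\alpha>0$, let $M>\alpha-1/2$ be an integer, and let $b_{\pm1}\in\bbR$.
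Let $h$ be a real sequence of the form $h(j)=h_1(j)+(-1)^jh_{-1}(j)$, where
\begin{equation}\label{e1}
j(\log j)^\alpha h_{\pm1}(j)\to b_{\pm1},\qquad
h_{\pm1}^{(M)}(j)=O(j^{-1-M}(\log j)^{-\alpha}),\quad j\to\infty .
\end{equation}
Then $\Gamma(h)$ is compact and its eigenvalues obey \eqref{a1}.
\end{theorem}

This contains Theorem~\ref{thm.ex} and \cite[Theorem 4.1]{PY}. In the latter,
$h_{\pm1}(j)=b_{\pm1}j^{-1}(\log j)^{-\alpha}+g_{\pm1}(j)$ for $j\geq2$, with
$g_{\pm1}^{(m)}(j)=o(j^{-1-m}(\log j)^{-\alpha})$ for all $m\leq M(\alpha)$.
So \eqref{e1} holds with $M=M(\alpha)$; for the leading term, use the mean
value theorem.

\subsection{Reduction to a block matrix}
Identify $\ell^2(\bbZ_+)$ with $\ell^2(\bbZ_+;\bbC^2)$ by grouping $u(2j)$ with
$u(2j+1)$. Then $\Gamma(h)$ becomes the block Hankel matrix $\{H(j+k)\}$, where
$$
H(j)=\begin{pmatrix}h(2j)&h(2j+1)\\ h(2j+1)&h(2j+2)\end{pmatrix}.
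$$
By \eqref{e1},
\begin{equation}\label{e2}
j(\log j)^\alpha H(j)\to\bb_\infty:=\frac12
\begin{pmatrix}b_1+b_{-1}&b_1-b_{-1}\\ b_1-b_{-1}&b_1+b_{-1}\end{pmatrix},
\quad j\to\infty .
\end{equation}
The eigenvalues of $\bb_\infty$ are $b_1$ and $b_{-1}$. The entries of
$H^{(M)}(j)$ are the values of $(S^2-I)^Mh$ at $2j$, $2j+1$ and $2j+2$. Now
$S^2$ commutes with multiplication by $(-1)^j$, and
$(S^2-I)^M=(S+I)^M(S-I)^M$. Therefore \eqref{e1} gives
\begin{equation}\label{e3}
\abs{H(j)}\leq Cw(j+1),\qquad
\abs{H^{(M)}(j)}\leq C(j+1)^{-M}w(j+1),\quad j\geq0 .
\end{equation}

\subsection{Proof of Theorem~\ref{thm.disc}}
Consider the kernel $\bk(t,s)=H([t]+[s])$. The operator $\bK$ acts as
$\{H(j+k)\}$ on the functions that are constant on each interval $[j,j+1)$, and
it vanishes on their orthogonal complement. So $\bK$ is unitarily equivalent to
$\Gamma(h)\oplus0$, and it suffices to check (A)--(C) with $\bb_0=0$ and
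$\bb_\infty$ as in \eqref{e2}. Indeed, \eqref{c1} is then the coefficient in
\eqref{a1}.

Since $[t]+[s]+1\geq(t+s)/2$, condition (A) follows from \eqref{e3} and
\eqref{b5}. Condition (B) follows from \eqref{e2} as $\tau\to\infty$, and from
the boundedness of $\bk$ as $\tau\to0$.

It remains to check (C) for $M\geq1$. If $\ell<0$, then $\bk(t,s)=H([s])$ for
$t\in I_\ell$, which is a single product. For $\ell\geq0$ we replace Taylor's
formula by Newton's:
\begin{equation}\label{e4}
\Bigl\lvert H(i+q)-\sum_{m<M}\binom qmH^{(m)}(i)\Bigr\rvert
\leq q^M\sup_{j\geq i}\abs{H^{(M)}(j)},\quad i,q\in\bbZ_+ .
\end{equation}
To see this, regard the expression under the modulus on the left as a function
of $q$. Its differences of orders $0,\dots,M-1$ vanish at $q=0$, and its $M$th
difference is $H^{(M)}(i+q)$. Summing $M$ times gives \eqref{e4}.

Divide the integers in $I_\ell$ into at most $r$ groups of consecutive numbers,
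each of diameter at most $2^\ell/r$. For $t\in I_\ell$, let $a$ be the least
element of the group containing $[t]$. Apply \eqref{e4} with $i=a+[s]$ and
$q=[t]-a\leq a/r$. We have $i+1\geq a+s\geq(t+s)/2$, so by \eqref{e3} and
\eqref{b5} the right-hand side is at most $Cr^{-M}w(t+s)$. For each group, the
sum in \eqref{e4} consists of $M$ products of a function of $t$ and a function
of $s$. This proves (C) with at most $Mr$ products.\qed

\medskip
The same proof works for sequences of Hermitian $d\times d$ matrices. The block
matrix in \eqref{e2} is then unitarily equivalent to $b_1\oplus b_{-1}$, and
each $(b_{\pm1})_\pm^{1/\alpha}$ in \eqref{a1} is replaced by its trace.

\end{document}
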